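# On the Lower Tails of the Least Eigenvalue and the Triangle Density for Large Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lower tails of the least eigenvalue and of the triangle density describe how a random graph with a fixed number of edges can become unusually close to bipartite. Their moderate deviation exponents are known for edge densities $p\ge 1/2$, but for $p<1/2$ the known bounds do not match. In this paper, we study the case $p<1/2$ by reducing both exponents to a divergence minimization over matrix perturbations. We determine the exponent of the least eigenvalue in closed form for every $p<1/2$. For triangles, we obtain a variational formula for every $p<1/2$. We evaluate it exactly for $p$ in an interval ending at $1/2$, and within a factor $2^{1/3}$ otherwise. As a consequence, the symmetric bipodal graphon fails to maximize entropy just below the Erdős–Rényi curve at every edge density below $1/2$.

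## I. Introduction

Large deviations of dense random graphs are governed by a divergence minimization over graph limits [2], [3]. Solving this problem is difficult even for small deviations. Specifically, let $\mathbf A$ be the adjacency matrix of the uniform random graph $G(n,m)$ with edge density $p$. Set $q=1-p$ and

$$
\alpha\triangleq\frac1{2pq},\qquad \beta\triangleq\frac{\log(q/p)}{q-p}. \tag{1}
$$

Small deviations of the triangle count have Gaussian tails [4]. Neeman, Radin, and Sadun [5] showed that larger downward deviations are caused by large negative eigenvalues. They found the exponent $\beta/2$ for $p\ge1/2$. For $p<1/2$, their estimates give the lower bound $\beta/2$, while a tilt on two equal blocks gives the upper bound $\alpha/2$.

The same gap arises for the least eigenvalue, because the entries of $\mathbf A$ are skewed in the direction opposite to the deviation. The large deviation principles for Wigner matrices in [6]–[8] have assumptions that exclude this situation.

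A related question asks which graphon maximizes entropy at edge density $p$ and triangle density slightly below $p^3$. For $p<1/2$, the numerical studies [9], [10] found the *symmetric bipodal* graphon, which has two equal blocks. It was proved in [11] that this graphon is optimal in a region adjoining $p=1/2$, and that it is not optimal for $p<(3-\sqrt3)/6$; see also [12]. To our knowledge, the range $(3-\sqrt3)/6\le p<1/2$ has remained open.

In this paper, we prove that the least eigenvalue has exponent $\beta-pq\beta^2$ for all $p<1/2$. This lies strictly between the two bounds above. In addition, we show that the triangle exponent exists and is at most $\frac12[\beta^2(3\alpha-2\beta)]^{1/3}<\alpha/2$. This answers the question on the symmetric bipodal graphon negatively in the whole open range. We prove that the bound is exact for $p$ close to $1/2$. For the remaining $p$, we prove it only up to a factor $2^{1/3}$.

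Our approach shares its outline with that of Huang and Xu [1], who computed error exponents for learning maximal correlation functions. They use Sanov's theorem to pass to a divergence minimization. They then compare the second-order expansion of the divergence with that of a spectral functional of the dependence matrix. Up to normalization, the centered adjacency matrix is the dependence matrix of the two endpoints of a random edge, so the same comparison applies here. The new feature is that a perturbation of small norm can have large entries, and a few large entries are cheaper than the quadratic expansion predicts.

The resulting optimizers combine a diffuse block with a small set of hubs. Hubs are familiar from upper tails of sparse graphs [13], and the interaction of localized and delocalized coordinates appears in [7], [8].

Section II reduces the exponents to matrix problems, and Section III develops the perturbation analyses. The least eigenvalue is treated in Section IV and the triangle density in Section V. Section VI lists numerical values, and the appendices contain the deferred proofs.

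## II. Problem Formulation

Throughout, $0<p<1/2$ is fixed, $m=\lfloor p\binom n2\rfloor$, and logarithms are natural. We write $\mathbf J$ for the all-ones matrix, and $\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm s}$ for the Frobenius and spectral norms. We also set

$$
h\triangleq q-p,\qquad z\triangleq\alpha/\beta-1 .
$$

The exponents of interest are

$$
\mathrm E_\lambda\triangleq-\lim_{n\to\infty}\frac1{t^2}\log\mathbb P\{\lambda_{\min}(\mathbf A)\le -t\},\qquad \sqrt n\ll t\ll n, \tag{2}
$$

$$
\mathrm E_\triangle\triangleq-\lim_{n\to\infty}\frac1{\epsilon^{2/3}n^2}\log\mathbb P\{n^{-3}\operatorname{tr}\mathbf A^3\le p^3-\epsilon\},\qquad n^{-3/4}\ll\epsilon\ll1. \tag{3}
$$

To express them, we measure the cost of changing an edge probability from $p$ to $p+a$ by

$$
D(a)\triangleq(p+a)\log\frac{p+a}p+(q-a)\log\frac{q-a}q,\qquad a\in[-p,q].
$$

**Definition 1.** A symmetric matrix $\Delta$ of any finite size is *admissible* if its entries lie in $[-p,q]$. For such a matrix, let

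$$
C(\Delta)\triangleq\sum_{i,j}D(\Delta_{ij}),\qquad \Phi_\lambda(\Delta)\triangleq-\lambda_{\min}(\Delta),\qquad \Phi_\triangle(\Delta)\triangleq(-\operatorname{tr}\Delta^3)^{1/3}.
$$

For $*\in\{\lambda,\triangle\}$, let $\kappa_*$ be the infimum of $C(\Delta)/\Phi_*(\Delta)^2$ over admissible $\Delta$ with $\Phi_*(\Delta)>0$.

The following proposition plays the role of Sanov's theorem.

**Proposition 1.** *The limits (2) and (3) exist along all sequences in the stated ranges, and $\mathrm E_\lambda=\kappa_\lambda/2$ and $\mathrm E_\triangle=\kappa_\triangle/2$.*

*Proof.* See Appendix A. ∎

## III. The Matrix Perturbation Analyses

We first describe the cost per unit of squared perturbation. Let $r(a)\triangleq D(a)/a^2$, with $r(0)=\alpha$.

**Lemma 1.** *We have $r(h)=\beta$. Moreover, with $\gamma\triangleq h/(6p^2q^2)$, for all $a\in[-p,q]$,*

$$
r(a)\ge\beta+\tfrac43(a-h)^2,\qquad r(a)\ge\alpha-\gamma a+\tfrac43a^2. \tag{4}
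$$

*In particular, $z>0$, $r\ge\beta$ everywhere, and $r\ge\alpha$ on $[-p,0]$.*

*Proof.* Since $D''(a)=4/(1-(2a-h)^2)$, we have $D''''\ge32$. Taylor's formula gives $r(a)=\int_0^1(1-s)D''(sa)\,ds$. Hence $r''\ge8/3$ and $r'(0)=D'''(0)/6=-\gamma$. Also, $D(h)=\beta h^2$ and $D'(h)=2\beta h$, so $r(h)=\beta$ and $r'(h)=0$. Expanding $r$ at $h$ and at $0$ gives (4). ∎

The bound $\beta$ is the Kearns–Saul constant [14]. To see why the quadratic constant $\alpha$ is not optimal, take a rank-one perturbation with small entries and eigenvalue $-x$. It costs about $\alpha x^2$.

Now couple its eigenvector to an orthogonal direction with small strength $y$. Second-order perturbation theory, as in [1, Lemma 1], lowers the eigenvalue by about $y^2/x$. The same shift obtained by increasing $x$ would cost $2\alpha y^2$. If the coupling entries all equal $h$, it costs only $2\beta y^2$. The next lemma optimizes this gain.

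**Lemma 2.** *We have*

$$
\kappa_\lambda\le\beta\,\frac{1+2z}{1+z}<\alpha,\qquad \kappa_\triangle\le\beta(1+3z)^{1/3}<\alpha. \tag{5}
$$

*Proof.* Fix $\zeta>0$. For large $N$, put $y=h\sqrt N$ and $x=y/\sqrt\zeta$, and consider the admissible matrix

$$
\Delta=\begin{bmatrix}-(x/N)\mathbf J_N& h\mathbf 1_N\\ h\mathbf 1_N^{\mathrm T}&0\end{bmatrix}. \tag{6}
$$

Its nonzero eigenvalues are those of $\begin{bmatrix}-x&y\\y&0\end{bmatrix}$. Since $x/N\to0$,

$$
C(\Delta)=(\alpha+o(1))x^2+2\beta y^2=\beta x^2(1+z+2\zeta+o(1)).
$$

For $\zeta=z(1+z)$, we have $\Phi_\lambda=(1+z)x$. For $\zeta=z$, we have $\Phi_\triangle^3=x^3+3xy^2=(1+3z)x^3$. These choices give the two bounds, which are strictly below $\alpha=\beta(1+z)$. ∎

For the converse direction, we need a block estimate that is tight for (6).

**Lemma 3.** *Partition a symmetric matrix $\Delta$ into blocks $\Delta_{11},\Delta_{12},\Delta_{22}$. Let $S=\|\Delta\|_{\rm F}$ and $X=\|\Delta_{11}\|_{\rm F}+\|\Delta_{22}\|_{\rm F}$. If $X=0$, then $\operatorname{tr}\Delta^3=0$. Otherwise,*

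$$
-\operatorname{tr}\Delta^3\le\frac{3S^2X-X^3}2-\frac3{2X}\big\|(\Delta^2)_{12}+X\Delta_{12}\big\|_{\rm F}^2. \tag{7}
$$

*Proof.* Let $x_i=\|\Delta_{ii}\|_{\rm F}$, $y=\|\Delta_{12}\|_{\rm F}$, and $\mathbf W=(\Delta^2)_{12}=\Delta_{11}\Delta_{12}+\Delta_{12}\Delta_{22}$. Then $\|\mathbf W\|_{\rm F}\le Xy$ and

$$
\operatorname{tr}\Delta^3=\operatorname{tr}\Delta_{11}^3+\operatorname{tr}\Delta_{22}^3+3\langle\Delta_{12},\mathbf W\rangle .
$$

Expanding the square gives $-2X\langle\Delta_{12},\mathbf W\rangle\le2X^2y^2-\|\mathbf W+X\Delta_{12}\|_{\rm F}^2$. The claim follows from $|\operatorname{tr}\Delta_{ii}^3|\le x_i^3$ and the identity $x_1^3+x_2^3+3Xy^2=(3S^2X-X^3)/2$. ∎

We will also use the elementary inequality

$$
3uX-vX^3\le2u^{3/2}v^{-1/2},\qquad u,v>0,\ X\ge0. \tag{8}
$$

## IV. The Least Eigenvalue

In this section, we show that the construction (6) is optimal for the least eigenvalue. The proof is given after two lemmas.

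**Theorem 1.** *For every $0<p<1/2$,*

$$
\mathrm E_\lambda=\frac\beta2\cdot\frac{1+2z}{1+z}=\beta-pq\beta^2 .
$$

**Definition 2.** Let $\Lambda(u)\triangleq\log(qe^{-pu}+pe^{qu})$ and $f\triangleq z/(1+z)$. Define $F(s)\triangleq(f+s)/(1+s)$ for $s\ge-f$, and $F(s)\triangleq0$ for $s<-f$.

The first lemma combines the Kearns–Saul bound with a Bernstein-type bound that keeps the exact skewness.

**Lemma 4.** *For all real $u$, we have $\Lambda(u)\le\frac{u^2}{4\beta}\,[1-F(-hu/3)]$.*

*Proof.* See Appendix B. ∎

The second lemma shows that the products $v_iv_j$ of the coordinates of a vector cannot all take favorable values.

**Lemma 5.** *If $V,V'$ are independent and identically distributed real random variables, then $\mathbb E\,F(VV')\ge f/(1+f)$.*

*Proof.* See Appendix C. ∎

*Proof of Theorem 1.* Let $\Delta$ be admissible, with unit eigenvector $v$ for the eigenvalue $-\lambda<0$. Fix $\sigma>0$, and let $V$ take the value $\sqrt{\sigma h/3}\,v_i$ with probability $v_i^2$. Apply Fenchel's inequality $D(a)\ge ua-\Lambda(u)$ to each entry with $u=-\sigma v_iv_j$. By Lemmas 4 and 5,

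$$
C(\Delta)\ge\sigma\lambda-\frac{\sigma^2}{4\beta}\big(1-\mathbb E\,F(VV')\big)\ge\sigma\lambda-\frac{\sigma^2}{4\beta(1+f)} .
$$

Maximizing over $\sigma$ gives $C(\Delta)\ge\beta(1+f)\lambda^2$. Since $1+f=(1+2z)/(1+z)$, this matches (5). Proposition 1 completes the proof. ∎

## V. The Triangle Density

### A. The Exponent for General $p<1/2$

For triangles, the whole spectrum contributes. The following bounds hold at every density, and their ratio is at most $2^{1/3}$.

**Theorem 2.** *For every $0<p<1/2$,*

$$
\max\Big\{\beta,\ \Big[\tfrac12\beta^2\big(3\alpha-\sqrt2\,\beta\big)\Big]^{1/3}\Big\}\le2\mathrm E_\triangle\le\big[\beta^2(3\alpha-2\beta)\big]^{1/3}<\alpha. \tag{9}
$$

In particular, $\mathrm E_\triangle$ has order $p^{-1/3}\log^{2/3}(1/p)$ as $p\to0$.

*Proof.* The upper bound is (5), and the bound $\beta$ follows from $r\ge\beta$ and $\Phi_\triangle\le\|\Delta\|_{\rm F}$.

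For the remaining bound, write $\Delta=\mathbf P-\mathbf N$, where $\mathbf P$ and $\mathbf N$ are the entrywise positive and negative parts. Set $x=\|\mathbf N\|_{\rm F}$ and $2y^2=\|\mathbf P\|_{\rm F}^2$. By Lemma 1, $C(\Delta)\ge\alpha x^2+2\beta y^2$. Moreover,

$$
-\operatorname{tr}\Delta^3\le\operatorname{tr}\mathbf N^3+3\operatorname{tr}(\mathbf N\mathbf P^2)\le x^3+3x\sqrt\Sigma,
\qquad \Sigma\triangleq\sum_{i,j:\,P_{ij}=0}(\mathbf P^2)_{ij}^2 .
$$

Expand $\Sigma$ as a sum of products $P_{ia}P_{aj}P_{jb}P_{bi}$. The arithmetic–geometric mean inequality and the symmetry $a\leftrightarrow b$ give

$$
\Sigma\le\sum_{i,a,j,b}P_{ia}^2P_{jb}^2\,\mathbb 1\{P_{ij}=0,\ P_{aj}>0\}.
$$

Exchanging $i$ and $a$ preserves the weights and turns the indicated event into a disjoint one. Hence $\Sigma\le\frac12\|\mathbf P\|_{\rm F}^4=2y^4$. It follows that

$$
\sqrt2\,\beta\,\Phi_\triangle(\Delta)^3\le3xC(\Delta)-(3\alpha-\sqrt2\,\beta)x^3 .
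$$

Now (8) and Proposition 1 give the result. ∎

The strict inequality in (9) decides the question on graphons. Recall that a graphon is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. At edge density $p$, maximizing its entropy is equivalent to minimizing $\iint D(W-p)$. The symmetric bipodal graphon with triangle density $p^3-\epsilon$ equals $p-\epsilon^{1/3}$ within two equal blocks and $p+\epsilon^{1/3}$ between them.

**Corollary 1.** *Let $0<p<1/2$, and let $I(\epsilon)$ be the infimum of $\iint D(W-p)$ over graphons with edge density $p$ and triangle density $p^3-\epsilon$. Then $\epsilon^{-2/3}I(\epsilon)\to\kappa_\triangle<\alpha$ as $\epsilon\to0^+$. Consequently, for all sufficiently small $\epsilon$, the symmetric bipodal graphon does not maximize entropy.*

*Proof.* See Appendix D. ∎

### B. The Exponent for $p$ Close to $1/2$

In this range, the upper bound in (9) is exact.

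**Theorem 3.** *There is $p_0<1/2$ such that, for all $p\in(p_0,1/2)$,*

$$
\mathrm E_\triangle=\tfrac12\big[\beta^2(3\alpha-2\beta)\big]^{1/3}. \tag{10}
$$

*Proof.* See Appendix E. ∎

**Remark 1.** We expect (10) to hold for every $p<1/2$, but we have not proved this. The proof of Theorem 3 uses the smallness of $h$, and we have not computed $p_0$.

## VI. The Numerical Illustrations

The table evaluates the formulas above.

| $p$ | $\beta$ | $2\mathrm E_\lambda$ | Lower bound in (9) | Upper bound in (9) | $\alpha$ |
|---|---|---|---|---|---|
| 0.40 | 2.027 | 2.082 | 2.027 | 2.082 | 2.083 |
| 0.25 | 2.197 | 2.584 | 2.277 | 2.592 | 2.667 |
| 0.10 | 2.747 | 4.135 | 3.640 | 4.385 | 5.556 |
| 0.01 | 4.689 | 8.942 | 11.68 | 14.62 | 50.51 |

As a finite example, take (6) with $p=0.1$, $N=4000$, and $x=50$. Then $C/\Phi_\triangle^2\approx4.47$, well below $\alpha$. Near $p=1/2$, the gain over $\alpha$ is only of order $h^4$, which may explain why it was not seen in numerical phase diagrams.

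## Appendix A: Proof of Proposition 1

For triangles, set $t=\epsilon^{1/3}n$, so that $n^{3/4}\ll t\ll n$. Let $\Phi$ and $\kappa$ refer to the statistic under consideration; by Lemma 2, $\kappa<\alpha$.

In this appendix, $\mathbb P$ is the law of $G(n,p)$, and $\mathcal E$ is the tail event intersected with the event of having $m$ edges. The latter has probability of order $1/n$. It therefore suffices to show that $\log\mathbb P(\mathcal E)=-(\kappa/2+o(1))t^2$.

The separation of large eigenvalues from the bulk follows [5]. We use three known facts.

- **(F1)** The $n\times n$ matrices of rank at most $k$ and unit Frobenius norm have a $\delta$-net of size at most $(9/\delta)^{(2n+1)k}$ [16].
- **(F2)** A convex $L$-Lipschitz function of independent variables in $[0,1]$ deviates from its mean by more than $s$ with probability at most $c_1e^{-c_2s^2/L^2}$, for absolute constants $c_1,c_2>0$ [17].
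- **(F3)** If a sum of independent Bernoulli variables has an integer mean, then that mean is a mode [19].

**1) The upper bound on the probability.** Let $\Delta=\mathbf A-p(\mathbf J-\mathbf I)$. Order its eigenvalues $\lambda_k$ by decreasing modulus $\sigma_k$.

The quantity $(\sum_{i\le k}\sigma_i^2)^{1/2}$ is the maximum of $\langle\Delta,\mathbf M\rangle$ over the set in (F1). It is at most twice the maximum over a $1/4$-net, because a difference of two such matrices splits into two orthogonal matrices of rank at most $k$. Hoeffding's inequality then gives

$$
\mathbb P\Big\{\sum_{i\le k}\sigma_i^2>48(kn+s)\Big\}\le e^{-kn-s},\qquad s\ge0. \tag{11}
$$

Discarding probability at most $e^{-\alpha t^2}$, we may assume that

$$
\sum_{i\le k}\sigma_i^2\le48(kn+\alpha t^2)\quad\text{for all }k. \tag{12}
$$

Fix a large integer $K$, and put $\delta=K^{-1/2}$. Let $\mathbf M$ be the spectral truncation of $\Delta$ to its first $K$ eigenvalues. For large $n$, (12) gives $\|\mathbf M\|_{\rm F}=O(t)$ and $\|\Delta-\mathbf M\|_{\rm s}=O(\delta t)$, with constants independent of $K$. We claim that on $\mathcal E$, outside an event of probability at most $e^{-\alpha t^2}$,

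$$
\Phi(\mathbf M)\ge(1-O(\delta))t. \tag{13}
$$

For the least eigenvalue, this follows from $\lambda_{\min}(\Delta)\le\lambda_{\min}(\mathbf A)+p$.

For triangles, put $\mathbf B=\mathbf A-p\mathbf J$. Then

$$
\operatorname{tr}\mathbf A^3=p^3n^3+3p^2n\,\mathbf 1^{\mathrm T}\mathbf B\mathbf 1+3p\|\mathbf B\mathbf 1\|^2+\operatorname{tr}\mathbf B^3 .
$$

On $\mathcal E$, we have $\mathbf 1^{\mathrm T}\mathbf B\mathbf 1=O(n)$, and hence $\operatorname{tr}\Delta^3\le-t^3+O(n^2)$. It remains to remove the bulk.

Let $b=\sqrt{96n}$. Let $\varphi(x)=x^3$ on $[-b,b]$, extended by its tangent lines. As in [18], $\operatorname{tr}\varphi(\Delta)$ is a difference of two convex $O(n^{3/2})$-Lipschitz functions of the entries. Its mean is $o(1)$, by $\mathbb E\operatorname{tr}\Delta^3=0$ and (11) with $k=1$, $s=0$. Since $t^6/n^3\gg t^2$, (F2) allows us to assume that $|\operatorname{tr}\varphi(\Delta)|\le\delta t^3$.

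By (12), $\sigma_k>b$ implies $\sigma_k^2\le96\alpha t^2/k$. Therefore,

$$
\Big|\sum_{k>K}\lambda_k^3\Big|\le|\operatorname{tr}\varphi(\Delta)|+3b^2\sum_{k\le K}\sigma_k+\sum_{k>K:\,\sigma_k>b}\sigma_k^3=O(\delta t^3).
$$

This proves (13).

By (F1), the remaining part of $\mathcal E$ splits into $e^{O_K(n)}$ events, on each of which $\mathbf M$ varies by at most $\delta t$ in Frobenius norm. Let $\mathcal B$ be one of them, and let $\bar\Delta=\mathbb E[\Delta\mid\mathcal B]$. This matrix is admissible. Superadditivity of divergence with respect to a product measure gives Csiszár's bound [15]:

$$
-\log\mathbb P(\mathcal B)=D_{\rm KL}\big(\mathbb P(\cdot\mid\mathcal B)\,\|\,\mathbb P\big)\ge\tfrac12C(\bar\Delta). \tag{14}
$$

Fix a matrix $\mathbf M$ occurring on $\mathcal B$. By convexity, $\|\bar\Delta-\mathbf M\|_{\rm s}=O(\delta t)$. If $C(\bar\Delta)\le\alpha t^2$, then $\|\bar\Delta\|_{\rm F}=O(t)$ by Lemma 1. In this case (13) passes to $\bar\Delta$, by Weyl's inequality or by

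$$
|\operatorname{tr}\bar\Delta^3-\operatorname{tr}\mathbf M^3|\le\|\bar\Delta-\mathbf M\|_{\rm s}\,(\|\bar\Delta\|_{\rm F}+\|\mathbf M\|_{\rm F})^2. \tag{15}
$$

Thus, in all cases, $C(\bar\Delta)\ge\kappa(1-O(\delta))t^2$. Sum (14) over the events $\mathcal B$, use $n=o(t^2)$, and let $K\to\infty$.

**2) The lower bound on the probability.** Fix $\delta>0$ and a matrix $\Delta_0$ with $C(\Delta_0)/\Phi(\Delta_0)^2<\kappa+\delta$. By continuity, we may take its entries in $(-p,q)$.

Replace each index by $\lceil(1+\delta)t/\Phi(\Delta_0)\rceil$ copies, and pad with zeros to obtain an $n\times n$ matrix $\mathbf B_0$. Put $\Pi=\mathbf I-\mathbf J/n$ and $\mathbf B=\Pi\mathbf B_0\Pi$. Only $O(t)$ rows of $\mathbf B_0$ are nonzero. Hence $\mathbf B-\mathbf B_0$ has entries $O(t/n)$ and Frobenius norm $O(t^{3/2}n^{-1/2})=o(t)$. In particular, $\Phi(\mathbf B)=(1+\delta+o(1))t$.

Let $\mathbb Q$ include the edges independently with probabilities $p+B_{ij}+\rho$, where $\rho=O(1/n)$ makes the expected number of edges equal to $m$. These probabilities stay away from $0$ and $1$. There, $|D(a+a')-D(a)|=O(|aa'|+a'^2)$, so

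$$
D_{\rm KL}(\mathbb Q\|\mathbb P)=\tfrac12C(\mathbf B_0)+o(t^2)\le\tfrac12(\kappa+\delta)(1+\delta)^2t^2+o(t^2).
$$

The matrix $\mathbb E_{\mathbb Q}\mathbf A$ is within $O(1)$ of $p\mathbf J+\mathbf B$ in spectral norm, and $\mathbf B\mathbf 1=0$. The tail event now holds with $\mathbb Q$-probability $1-o(n^{-2})$, for the following reasons.

- For the least eigenvalue, apply Hoeffding's inequality to $v^{\mathrm T}\mathbf Av$, where $v$ is a unit eigenvector of $\mathbf B$ for its least eigenvalue.
- For triangles, $\mathbb E_{\mathbb Q}\operatorname{tr}\mathbf A^3=p^3n^3+\operatorname{tr}\mathbf B^3+O(n^2)$. Each edge changes $\operatorname{tr}\mathbf A^3$ by at most $6n$. The bounded differences inequality applies, since $t^6/n^4\gg\sqrt n$.

The independent terms of $\log(d\mathbb Q/d\mathbb P)$ have squared ranges summing to $O(t^2)$. This sum therefore exceeds its mean by $\delta t^2$ with probability $o(n^{-2})$. By (F3), there are exactly $m$ edges with $\mathbb Q$-probability at least $n^{-2}$. Changing measure on the intersection of these events yields

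$$
\mathbb P(\mathcal E)\ge\frac1{2n^2}\exp\big\{-D_{\rm KL}(\mathbb Q\|\mathbb P)-\delta t^2\big\}.
$$

Letting $\delta\to0$ completes the proof. ∎

## Appendix B: Proof of Lemma 4

By Lemma 1, $\Lambda(u)=\max_a\{ua-D(a)\}\le u^2/(4\beta)$. This covers the case $-hu/3<-f$.

For the other case, direct differentiation and $\Lambda\ge0$ give

$$
\Lambda''(u)=pq\,e^{hu-2\Lambda(u)}\le pq\,e^{hu}.
$$

Integrating twice from $0$ gives $\Lambda(u)\le pq(e^{hu}-1-hu)/h^2$.

The function $(1-y/3)(e^y-1-y)-y^2/2$ vanishes at $0$ together with its derivative. Its second derivative is $((1-y)e^y-1)/3\le0$, so the function is nonpositive. Thus, for $s=-hu/3\ge-f>-1$,

$$
\Lambda(u)\le\frac{pq\,u^2}{2(1+s)}=\frac{u^2}{4\beta}\cdot\frac{1-f}{1+s}=\frac{u^2}{4\beta}[1-F(s)].\qquad∎
$$

## Appendix C: Proof of Lemma 5

Put $g(x)=1/(1+x^2)$ and $\bar g=1-g$. If $xy\ge0$, the inequality $(1+xy)^2\le(1+x^2)(1+y^2)$ gives

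$$
F(xy)=f+(1-f)\frac{xy}{1+xy}\ge f+(1-f)\big[\bar g(x)\bar g(y)+xy\,g(x)g(y)\big]. \tag{16}
$$

If $xy\le0$, then $F(xy)\ge\max\{f+xy,0\}$, and hence

$$
F(xy)\ge(1-f)(f+xy)\,g(x)g(y). \tag{17}
$$

Let $w_+$ and $w_-$ be the probabilities of $\{V\ge0\}$ and $\{V<0\}$. Let $b_\pm$ be the integrals of $\bar g(V)$ over these two events. Use (16) within each event and (17) between them. The terms containing $xy$ add up to $(1-f)(\mathbb E[Vg(V)])^2\ge0$. Therefore,

$$
\mathbb E\,F(VV')\ge f(w_+^2+w_-^2)+(1-f)\big[b_+^2+b_-^2+2f(w_+-b_+)(w_--b_-)\big].
$$

Write $b=b_++b_-$, $b'=b_+-b_-$, and $w'=w_+-w_-$. Twice the right side equals

$$
f+(1-f)\big[b^2+f(1-b)^2\big]+\big[fw'+(1-f)b'\big]^2 .
$$

Since $b^2+f(1-b)^2\ge f/(1+f)$, this is at least $2f/(1+f)$. ∎

## Appendix D: Proof of Corollary 1

If $W=p+\Delta$ has edge density $p$, its triangle density is

$$
p^3+3p\int\Big(\int\Delta(x,y)\,dy\Big)^2dx+\operatorname{tr}\Delta^3, \tag{18}
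$$

where $\Delta$ is viewed as an integral operator. Thus the triangle constraint implies $-\operatorname{tr}\Delta^3\ge\epsilon$. Average $\Delta$ over finer and finer equipartitions. Jensen's inequality, convergence in $L^2$, and Definition 1 give $I(\epsilon)\ge\kappa_\triangle\epsilon^{2/3}$.

Conversely, take a nearly optimal $\Delta_0$ with entries in $(-p,q)$. Let $B_s$ be its step kernel on intervals of length $s$, extended by zero. Let $\Pi$ be the projection onto mean-zero functions.

For small $s$, the function $W_s=p+\Pi B_s\Pi$ is a graphon with constant degree $p$. Also, $\Pi B_s\Pi-B_s$ is $O(s)$ uniformly and $O(s^{3/2})$ in $L^2$. The cost of $W_s$ is therefore $(1+o(1))s^2C(\Delta_0)$. By (18), its triangle deficit is $(1+o(1))s^3\Phi_\triangle(\Delta_0)^3$. The deficit is continuous in $s$, so it takes every sufficiently small positive value. This proves the limit.

Finally, the symmetric bipodal graphon has cost $\frac12[D(\epsilon^{1/3})+D(-\epsilon^{1/3})]=(\alpha+o(1))\epsilon^{2/3}$, and $\kappa_\triangle<\alpha$ by Lemma 2. ∎

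## Appendix E: Proof of Theorem 3

Suppose that $\kappa_\triangle<\beta(1+3z)^{1/3}$. We derive a contradiction for small $h$.

Put $\gamma'=\gamma(\beta/\alpha)^3$. We have $\alpha=2/(1-h^2)$ and $\beta=2+2h^2/3+O(h^4)$. We may therefore assume that

$$
2\le\beta\le4,\qquad z\le h^2,\qquad \alpha-\beta\le2h^2,\qquad 2h\le\gamma'\le3h .
$$

**1) A stationary matrix.** Fix a matrix size for which some ratio $C/\Phi_\triangle^2$ is below $\beta(1+3z)^{1/3}<\alpha$. As $\Delta\to0$, the lower limit of the ratio is at least $\alpha$. The ratio diverges if $\Phi_\triangle\to0$ while $\Delta$ stays away from $0$. Hence a minimizer $\Delta$ of this size exists.

Its entries lie in $(-p,q)$, because $D'$ is infinite at the endpoints. Stationarity gives, entrywise,

$$
D'(\Delta_{ij})=-2\,\frac{C(\Delta)}{\Phi_\triangle(\Delta)^3}\,(\Delta^2)_{ij}.
$$

Give each index the weight $w=C(\Delta)/(\beta\Phi_\triangle(\Delta)^3)$, and write weighted sums as integrals. Define

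$$
G=-\operatorname{tr}(w\Delta)^3,\qquad S^2=\iint\Delta^2,\qquad e_{ij}=\frac{D'(\Delta_{ij})}{2\beta},\qquad d_i=\int_j\Delta_{ij}^2 .
$$

Here and below, powers inside integrals are entrywise. Then $\iint D(\Delta)=\beta G$, and the minimal ratio is $\beta G^{1/3}$. It follows that

$$
S^2\le G<1+3z,\qquad G\le S^3 .
$$

In particular, $1\le S\le1.05$ for small $h$.

Moreover, $-e_{ij}=\int_k\Delta_{ik}\Delta_{kj}$ is positive semidefinite with diagonal $d_i$. By the Cauchy–Schwarz inequality and the Schur product theorem,

$$
|e_{ij}|\le\sqrt{d_id_j},\qquad \iint e_{ij}^3k_ik_j\le0\quad\text{for every real vector }k. \tag{19}
$$

Since $D''\ge4$, the entries $e$ and $\Delta$ have the same sign, and $|e|\ge|\Delta|/2$. If $|e|\le L$, then $p+\Delta$ is bounded away from $0$ and $1$, uniformly for small $h$. Hence

$$
e=(\alpha/\beta)\Delta+O_L(\Delta^2). \tag{20}
$$

In particular, there is an absolute constant $M$ such that $|e|\le M|\Delta|$ whenever $|e|\le3$. Fix $L=\max\{27,108M^3\}$, and split the indices into

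$$
T=\{i:d_i\le L\},\qquad H=\{i:d_i>L\}.
$$

Let $x_1,x_2,y$ be the weighted Frobenius norms of $\Delta$ on $T\times T$, $H\times H$, and $T\times H$. Put $X=x_1+x_2$ and $\omega=S^2-x_1^2$, and let $|H|$ be the weight of $H$. Lemma 3 applies to $w\Delta$, and $X>0$ because $G>0$.

**2) The block $T\times T$.** On this block, $|e|\le L$. Thus (20) gives $\gamma'e^3=\gamma\Delta^3+O_L(h\Delta^4)$. For small $h$, the second inequality in (4) yields

$$
\Delta^2(r(\Delta)-\beta)+\gamma'e^3\ge(\alpha-\beta)\Delta^2\quad\text{on }T\times T. \tag{21}
$$

Use (19) with $k$ the indicator of $T$, and use $r\ge\beta$ on the other blocks. We obtain

$$
G\ge S^2+zx_1^2=(1+z)S^2-z\omega. \tag{22}
$$

**3) The set $H$ has small mass.** We have $\int_Hd_i=y^2+x_2^2\le\omega$, so $|H|\le\omega/L$. Since $|\Delta|\le1$, we also have $x_2\le|H|$. Therefore,

$$
X^2-x_1^2=x_2(2x_1+x_2)\le4|H|\le\omega/2. \tag{23}
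$$

It follows that $X\le S$ and $S-X\ge\omega/5$. By Lemma 3,

$$
G\le S^3-\tfrac12(S-X)^2(2S+X)\le S^3-\omega^2/25 .
$$

On the other hand, (22) and $G<1+3z$ imply $S^2\le1+2z+z\omega$, and so $S\le1+z+z\omega/2$. Combining these bounds with (22) gives

$$
\omega^2/25\le S^2(S-1-z)+z\omega\le2z\omega .
$$

Thus $\omega\le50h^2$.

**4) The block $T\times H$.** We claim that, for $i\in T$ and $j\in H$,

$$
\Delta^2(r(\Delta)-\beta)+\frac{\beta}{2X^2}(e-X\Delta)^2+\frac{72\gamma'e^3}{d_j}\ge\frac{9h^2\Delta^2}{d_j}. \tag{24}
$$

We use the first inequality in (4) and distinguish four cases.

- If $\Delta\ge h/2$, then $72\gamma'e^3\ge18h\Delta^3\ge9h^2\Delta^2$.
- If $0\le\Delta<h/2$, then $e\ge0$ and $r-\beta\ge h^2/3\ge9h^2/d_j$.
- If $\Delta<0$ and $|e|\le3$, then $r-\beta\ge h^2+2h|\Delta|$. The third term has modulus at most $216hM^3|\Delta|^3/L\le2h|\Delta|^3$.
- If $\Delta<0$ and $|e|>3$, then the second term is at least $e^2/8$. Since $|e|\le\sqrt{Ld_j}\le d_j$, the third term has modulus at most $216he^2\le e^2/8$ for small $h$. The first term is at least $h^2\Delta^2$.

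This proves (24).

**5) Summing the blocks.** Take $k_i=1$ on $T$ and $k_j=72/d_j$ on $H$. By (19) and step 3,

$$
\gamma'\iint_{H\times H}|e|^3k_ik_j\le72^2\gamma'\Big(\int_H\sqrt{d_i}\Big)^2\le72^2\gamma'\omega|H|=O(h^3)|H|. \tag{25}
$$

For $j\in H$, we have $\int_T\Delta_{ij}^2\ge d_j-|H|\ge d_j/2$. The right side of (24), integrated over both off-diagonal blocks, is therefore at least $9h^2|H|$.

Let $\Omega=\iint_{T\times H}(e-X\Delta)^2$. Combining (19), (21), (24), and (25), we obtain, for small $h$,

$$
\beta\Big(G-S^2+\frac\Omega{X^2}\Big)\ge(\alpha-\beta)x_1^2+8h^2|H|\ge(\alpha-\beta)X^2,
$$

where the last step uses (23). Hence $S^2-\Omega/X^2\le G-zX^2$.

The quantity $\Omega$ is the squared norm in (7). Lemma 3 and (8) now give

$$
G\le\frac{3X}2\Big(S^2-\frac\Omega{X^2}\Big)-\frac{X^3}2\le\frac{3XG-(1+3z)X^3}2\le\frac{G^{3/2}}{\sqrt{1+3z}} .
$$

Thus $G\ge1+3z$, a contradiction. Together with Lemma 2 and Proposition 1, this proves (10). ∎
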